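\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Assumption}{Assumption}[section]
\newtheorem{Definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\def\N{\mathbb{N}} \def\R{\mathbb{R}} \def\E{\mathbb{E}} \def\P{\mathbb{P}}
\def\F{\mathbb{F}} \def\G{\mathbb{G}} \def\1{\mathbf{1}}
\def\Ac{\mathcal{A}} \def\Fc{\mathcal{F}} \def\Gc{\mathcal{G}} \def\Hc{\mathcal{H}}
\def\Ic{\mathcal{I}} \def\Jc{\mathcal{J}} \def\Mc{\mathcal{M}} \def\Nc{\mathcal{N}}
\def\Pc{\mathcal{P}} \def\Rc{\mathcal{R}} \def\Uc{\mathcal{U}} \def\Vc{\mathcal{V}}
\def\d{\mathrm{d}} \def\eps{\varepsilon}

\title{A One-Particle Reduction of the Stochastic Target Problem\\ for Branching Diffusions}
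\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kharroubi and Ocello that characterises the value function of a stochastic target problem for branching diffusions as the unique viscosity solution to an HJB variational inequality. We first show that the branching can be removed. The value of a particle is that of a target problem for a single diffusion, whose payoff is the supremum of the payoffs of the particle and of its possible descendants. We then derive the dynamic programming principle and the viscosity properties from this identity, without assuming a Lipschitz selection of controls. We finally observe that the hypotheses under which uniqueness is stated make the equation first order, and we prove comparison along its characteristics.
\end{abstract}

\noindent\textbf{MSC Classification:} 35K10, 49L20, 49L25, 60J80, 93E20.

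\noindent\textbf{Keywords:} stochastic target, branching diffusion, dynamic programming principle, variational inequality, viscosity solution.

\section{Introduction}

A stochastic target problem asks for the initial positions from which a controlled process can be brought into a given set with probability one. Super-replication in finance is the standard example. Soner and Touzi \cite{ST1,ST2} showed that such problems obey a geometric dynamic programming principle (DPP for short), and derived from it a PDE for the value function. Bouchard \cite{B02} added jumps, and Bouchard, Elie and Touzi \cite{BET} introduced the relaxed operators used below. Bayraktar and Li \cite{BL} later gave an approach without measurable selection, which identifies the value function once a comparison theorem is available.

The control of branching diffusions was studied by \"Ust\"unel \cite{U}, Nisio \cite{Ni} and Claisse \cite{C}, who optimise an expected cost. Motivated by options on crypto-currencies that may fork, Kharroubi and Ocello \cite{KO} impose an almost sure constraint instead: each particle $j$ alive at time $T$ must satisfy $Y^j_T\ge g_j(X^j_T)$. Their main result is that the minimal initial value, seen as a family $(\bar v_i)$ indexed by the labels, is the unique viscosity solution to a variational inequality. The proof takes place on a space of atomic measures. It goes through a controlled martingale problem for the population, a DPP on that space, a change of measure for jump diffusions, a Lipschitz feedback and Ishii's lemma.

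In this paper we replace that route by one observation. With positive probability, a particle $i$ lives almost until $T$ and then produces any prescribed possible descendant $j$, too quickly for the position to change much. So $i$ must be ready to pay
\[
G_i=\sup\{g_j:\ j\text{ is }i\text{ or a possible descendant of }i\}.
\]
Conversely, a strategy that pays $G_i$ for one diffusion can be copied along every line of descent. Hence, before $T$, $\bar v_i$ is the value of a target problem \emph{without branching} with payoff $G_i$ (Theorem \ref{thm:red}). This resembles the face-lifting of payoffs under portfolio constraints \cite{BCS}, here in the label variable. The obstacle in the variational inequality just expresses that $G_i\ge G_{ik}$.

We do not import the viscosity theory of the one-particle problem, since it also has short proofs in this setting. The supersolution property follows from It\^o's formula for an exponential. The subsolution property follows from piecewise constant controls, and so the Lipschitz selection assumed in \cite{KO,BET,BL} is not needed. For uniqueness, we note that the hypotheses of \cite{KO} force $X$ to have no diffusion part (Lemma \ref{lem:deg}). This is why a first order argument suffices there. The viscosity properties are proved for general controlled diffusions. Apart from standard stochastic calculus, the only outside result we use is the Jankov--von Neumann theorem.

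The characterisation is Corollary \ref{cor:main}, obtained under fewer hypotheses than in \cite{KO}. We also prove the DPP, the viscosity theorems and the comparison theorem of that paper. Two misprints in its definitions have to be corrected (Remark \ref{rem:def}). Moreover, its general terminal subsolution statement is false as printed for unbounded offspring numbers (Remark \ref{rem:cex}). We prove a corrected form, which gives the printed one for bounded offspring numbers and under the hypotheses of the characterisation. References to \cite{KO} are to the arXiv version.

Section \ref{sec2} describes the problem. Section \ref{sec3} contains the reduction to one particle and the DPP. Section \ref{sec4} establishes the viscosity properties and uniqueness.

\section{The problem}\label{sec2}

\subsection{Branching diffusions}

\paragraph{Label set}
Let $\Ic=\{\varnothing\}\cup\bigcup_{n\ge1}\N^n$. We write $ij$ for the concatenation of two labels, and $i\preceq j$ if $j$ begins with $i$. For $i=i_1\ldots i_n$ we set $|i|=\sum_r(i_r+1)$, so that each set $\{|i|\le R\}$ is finite.

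\paragraph{Probabilistic setting}
Fix $T>0$, $\gamma>0$ and a probability $(p_k)_{k\in\N}$. Each label $i$ has an $\R^m$-valued Brownian motion $B^i$ and a Poisson measure $Q^i$ on $\R_+\times\N$ with intensity $\gamma\,\d t\sum_kp_k\delta_k$. These are all independent, and $\F=(\Fc_t)$ is the augmented filtration they generate. We let them run past $T$ only for convenience.

\paragraph{Alive particles}
An initial population at time $t$ is a measure $\mu=\sum_{i\in V}\delta_{(i,x_i)}$, where $x_i\in\R^d$ and $V$ is a finite nonempty set of pairwise incomparable labels. These particles are born at $t$. A particle $j$ dies at the first atom of $Q^j$ after its birth. If the mark of this atom is $k$, then $j0,\ldots,j(k-1)$ are born at that time. The set of particles alive at time $s$ is $\Vc_s$. We put
\[
\bar K=\sup\{k:\ p_k>0\}\in\N\cup\{\infty\},\qquad
\Jc=\{j\in\Ic:\ \text{all letters of }j\text{ are}<\bar K\}.
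\]
Thus $i\Jc$ consists of $i$ and its possible descendants.

\paragraph{Controlled population}
Let $(A,d_A)$ be a complete separable metric space with $d_A$ bounded. The state $z=(x,y)\in\R^d\times\R$ has coefficients
\[
\hat\lambda(z,a)=\begin{pmatrix}\lambda(x,a)\\ \lambda_Y(x,y,a)\end{pmatrix}\in\R^{d+1},\qquad
\hat\sigma(z,a)=\begin{pmatrix}\sigma(x,a)\\ \sigma_Y(x,a)\end{pmatrix}\in\R^{(d+1)\times m},
\]
and follows the equation
\begin{equation}\label{sde}
\d Z_s=\hat\lambda(Z_s,\alpha_s)\,\d s+\hat\sigma(Z_s,\alpha_s)\,\d B_s,\qquad Z=(X,Y).
\end{equation}
A control $\alpha\in\Ac$ is a family $(\alpha^j)_{j\in\Ic}$ of $\F$-progressive $A$-valued processes. A particle $i\in V$ starts from $(x_i,y_i)$, and any other particle starts where its parent dies. While alive, particle $j$ follows \eqref{sde} with noise $B^j$ and control $\alpha^j$.

\begin{Assumption}\label{A}
We have $\sum_kkp_k<\infty$ and $\sup_a(|\hat\lambda(0,a)|+|\hat\sigma(0,a)|)<\infty$. There are $L>0$ and a nondecreasing $\varpi:\R_+\to\R_+$ with $\varpi(0+)=0$ such that, for all $z,z',a,a'$,
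\[
|\hat\lambda(z,a)-\hat\lambda(z',a')|+|\hat\sigma(z,a)-\hat\sigma(z',a')|\le L|z-z'|+\varpi(d_A(a,a')).
\]
\end{Assumption}

Let $B$ be a Brownian motion for a filtration $\G$. For every $\G$-progressive control, \eqref{sde} has a unique solution. Gronwall's lemma gives the usual estimates (see \cite[Chapter 2]{Kr}), with $C$ independent of the controls:
\begin{align}
\E\big[|Z_{s'}-Z_s|\,\big|\,\Gc_t\big]&\le C(1+|Z_t|)\sqrt{s'-s},\qquad t\le s\le s'\le T,\label{incr}\\
\E\Big[\sup_{[t,T]}|Z-Z'|^2\Big]&\le C\,\E\Big[|Z_t-Z'_t|^2+\int_t^T\varpi(d_A(\alpha_s,\alpha'_s))^2\,\d s\Big].\label{stab}
\end{align}
The equation is also \emph{monotone}: raising $Y_t$ leaves $X$ unchanged and strictly raises $Y$ at all later times. Indeed, $\sigma_Y$ does not depend on $y$, so the difference solves a linear ODE with bounded coefficient.

\paragraph{Lines of descent}
Let $i\in V$ and $i\preceq j$. For $s\ge t$, let $\pi^j(s)$ be the longest label $k$ with $i\preceq k\preceq j$ that is born by time $s$. Following \cite[Section 2.1]{KO}, we introduce the ancestral noise
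\[
\bar B^j_s=\sum_{i\preceq k\preceq j}\int_t^s\1_{\{\pi^j(r-)=k\}}\,\d B^k_r .
\]
By L\'evy's theorem, it is a Brownian motion from time $t$ on, both for $\F$ and for $\F$ initially enlarged by all the Poisson measures. By construction,
\begin{equation}\label{cons}
\pi^j(s)=k\quad\Longrightarrow\quad \pi^j=\pi^k\ \text{ and }\ \bar B^j=\bar B^k\ \text{ on }[t,s].
\end{equation}
Let $Z^j=(X^j,Y^j)$ solve \eqref{sde} on all of $[t,T]$, starting from $(x_i,y_i)$, with noise $\bar B^j$ and control $s\mapsto\alpha_s^{\pi^j(s)}$. Whenever $\pi^j(s)$ is alive at time $s$, its position is $Z^j_s$.

\subsection{The stochastic target problem}

\begin{Assumption}\label{B}
Each payoff $g_j:\R^d\to\R$, $j\in\Ic$, is continuous.
\end{Assumption}

Assumptions \ref{A} and \ref{B} are in force throughout. With all initial values $y_i$ equal to $y$, we define
\[
v(t,\mu)=\inf\big\{y\in\R:\ \exists\,\alpha\in\Ac,\ \ Y^j_T\ge g_j(X^j_T)\ \ \forall j\in\Vc_T\ \text{ a.s.}\big\},
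\qquad \bar v_i(t,x)=v(t,\delta_{(i,x)}).
\]
The constraint is void on $\{\Vc_T=\emptyset\}$, and $\inf\emptyset=+\infty$, $\sup\emptyset=-\infty$.

\section{Dynamic programming}\label{sec3}

\subsection{Measurable selection for one particle}

Let $\Pc$ be the predictable $\sigma$-field of the canonical filtration on $[0,T]\times C(\R_+;\R^m)$. Let $\Uc$ be the set of $\Pc$-measurable $A$-valued maps, up to equality almost everywhere for the product of the Lebesgue and Wiener measures. As $\Pc$ is countably generated, $\Uc$ is Polish for $d_\Uc(\beta,\beta')=\E\int_0^Td_A(\beta_s,\beta'_s)\,\d s$. Given a Brownian motion $B$, we write
\[
\beta[t,B]_s=\beta(s-t,\,B_{t+\cdot}-B_t),\qquad s\ge t .
\]
For $e=(t,z)\in S:=[0,T]\times\R^{d+1}$, let $Z^{e,\beta}$ solve \eqref{sde} from $Z_t=z$ with control $\beta[t,B]$. Its law does not depend on the choice of $B$.

Let $G:\R^d\to(-\infty,+\infty]$ be lower semicontinuous (lsc), and set
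\[
\ell_G(z)=1\wedge\mathrm{dist}\big(z,\{y\ge G(x)\}\big),\qquad J_G(e,\beta)=\E\big[\ell_G(Z^{e,\beta}_T)\big].
\]
The function $\ell_G$ is $1$-Lipschitz and vanishes exactly on $\{y\ge G(x)\}$. By time homogeneity, \eqref{incr} and \eqref{stab}, $J_G$ is continuous on $S\times\Uc$. We call $\beta$ \emph{successful from $e$} if $J_G(e,\beta)=0$. Let $\Rc_G$ be the set of points from which some control is successful, and let $v_G(t,x)=\inf\{y:(t,x,y)\in\Rc_G\}$. By monotonicity,
\[
y>v_G(t,x)\ \Longrightarrow\ (t,x,y)\in\Rc_G\ \Longrightarrow\ y\ge v_G(t,x).
\]

A \emph{family of controls} indexed by a measurable space $(H,\Hc)$ is an $\Hc\otimes\Pc$-measurable $A$-valued map $\phi$. By Fubini's theorem, $h\mapsto\phi_h$ is then measurable into $\Uc$. Let $W$ be a Brownian motion independent of a $\sigma$-field $\Hc$ on $\Omega$. A control that is progressive for the augmentation of $\Hc\vee\sigma(W_r,r\le s)$ is a.e.\ equal to a process predictable for the raw filtration. It can therefore be written $\phi_\omega(s,W(\omega))$ for a family $\phi$ indexed by $(\Omega,\Hc)$.

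The first part of the next lemma is a form of the pseudo-Markov property \cite{CTT}. The second is the selection argument of \cite{ST1}.

\begin{Lemma}\label{lem:sel}
(i) Let $W,\Hc,\phi$ be as above, and let $(\tau,\zeta)$ be an $\Hc$-measurable point of $S$. Let $Z$ solve \eqref{sde} from $Z_0=\zeta$ with noise $W$ and control $\phi_\omega(s,W)$. Then, a.s.,
\[
\E\big[\ell_G(Z_{T-\tau})\,\big|\,\Hc\big](\omega)=J_G\big((\tau,\zeta)(\omega),\phi_\omega\big).
\]
(ii) For each probability $\nu$ on $S$, there is a family $\phi$ indexed by $S$ such that $\phi_e$ is successful from $e$ for $\nu$-a.e.\ $e\in\Rc_G$.
\end{Lemma}

\begin{proof}
(i) If $(\tau,\zeta,\phi)$ takes countably many values in $S\times\Uc$, the identity follows from independence and pathwise uniqueness. In general, $(\tau,\zeta,\phi)$ is a uniform limit of such $\Hc$-measurable variables. By independence, the corresponding controls converge in $\d s\otimes\d\P$-measure. Both sides pass to the limit, by \eqref{stab} and the continuity of $J_G$.

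(ii) The Jankov--von Neumann theorem \cite[Proposition 7.49 and Corollary 7.42.1]{BS} states the following. A Borel subset of a product of two Polish spaces has a universally measurable projection on the first factor, and contains the graph of a universally measurable map defined on that projection. Apply it to the closed set $\{J_G=0\}$, whose projection is $\Rc_G$. Changing the selector on a $\nu$-null set and extending it, we get a Borel map $\beta:S\to\Uc$.

Choose countably valued Borel maps $\beta^n$ with $d_\Uc(\beta^n,\beta)\le2^{-n}$, and fix a representative of each of their values. Each $\beta^n$ is then a family of controls, and $\beta^n_e\to\beta_e$ a.e.\ for every $e$. Let $\phi=\lim\beta^n$ where the limit exists, and let $\phi$ be a fixed element of $A$ elsewhere.
\end{proof}

\begin{Proposition}\label{prop:dpp}
Let $B$ be a $\G$-Brownian motion, $e=(t,z)\in S$, and $\theta$ a $\G$-stopping time with values in $[t,T]$.
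\begin{enumerate}[(i)]
\item If $\beta$ is successful from $e$, then $(\theta,Z^{e,\beta}_\theta)\in\Rc_G$ a.s.
\item Let $\zeta$ be $\Gc_\theta$-measurable, and let $\phi$ be given by Lemma \ref{lem:sel}(ii) for the law of $(\theta,\zeta)$. The solution from $Z_\theta=\zeta$ with control $\phi_{(\theta,\zeta)}[\theta,B]$ satisfies $Y_T\ge G(X_T)$ a.s.\ on $\{(\theta,\zeta)\in\Rc_G\}$.
\item If $\theta$ is a stopping time for the increments of $B$ after $t$, and $(\theta,Z^{e,\beta}_\theta)\in\Rc_G$ a.s.\ for some $\beta\in\Uc$, then $e\in\Rc_G$.
\end{enumerate}
\end{Proposition}

\begin{proof}
For (i) and (ii), apply Lemma \ref{lem:sel}(i) with $\Hc=\Gc_\theta$ and $W=B_{\theta+\cdot}-B_\theta$. In (i), the control after $\theta$ has the required form because the path of $B$ is obtained by gluing $W$ to $B_{\cdot\wedge\theta}$. For (iii), switch at $\theta$ from $\beta[t,B]$ to the control in (ii). The resulting control is progressive for the increments of $B$ after $t$, so it equals $\beta'[t,B]$ for some $\beta'\in\Uc$, which is successful.
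\end{proof}

\subsection{Reduction to one particle}

The function $G_i=\sup_{j\in i\Jc}g_j$ is lsc, and
\begin{equation}\label{Grec}
G_i=\max\Big\{g_i\,;\ \sup_{0\le k<\bar K}G_{ik}\Big\}.
\end{equation}

\begin{Theorem}\label{thm:red}
For $t<T$ and $\mu=\sum_{i\in V}\delta_{(i,x_i)}$, we have $v(t,\mu)=\max_{i\in V}v_{G_i}(t,x_i)$. In particular, $\bar v_i=v_{G_i}$ on $[0,T)\times\R^d$, and the branching property $v(t,\mu)=\max_{i\in V}\bar v_i(t,x_i)$ holds.
\end{Theorem}

\begin{proof}
\textit{Step 1: late branching.} Suppose that $\alpha$ meets the constraint from the initial value $y$. Fix $i\in V$, $j\in i\Jc$ and $s\in[t,T)$. Let $\Lambda$ be the event that $j$ is alive at $T$ in the population started from $i$ alone at time $s$. It depends only on the Poisson measures on $(s,T]$, so it is independent of $\Fc_s$. It has positive probability, because it only requires finitely many successive branchings of possible sizes and then the survival of $j$.

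On $\{i\in\Vc_s\}\cap\Lambda$ we have $Z^j_s=Z^i_s$ and $j\in\Vc_T$, hence $\ell_{g_j}(Z^j_T)=0$. Therefore
\[
\P(\Lambda)\,\E\big[\ell_{g_j}(Z^i_s)\1_{\{i\in\Vc_s\}}\big]
=\E\big[\ell_{g_j}(Z^j_s)\1_{\{i\in\Vc_s\}\cap\Lambda}\big]
\le\E\big[|Z^j_T-Z^j_s|\1_\Lambda\big]
\le c\sqrt{T-s}\ \P(\Lambda).
\]
The last inequality is \eqref{incr} in the filtration enlarged by the Poisson measures, and $c$ does not depend on $s$. Divide by $\P(\Lambda)$ and let $s\uparrow T$. This gives $\ell_{g_j}(Z^i_T)=0$ a.s.\ on $\{i\in\Vc_T\}$. As $i\Jc$ is countable,
\[
Y^i_T\ge G_i(X^i_T)\quad\text{a.s.\ on }\{i\in\Vc_T\}.
\]
Now apply Lemma \ref{lem:sel}(i) to $Z^i$, with $W=B^i_{t+\cdot}-B^i_t$ and with $\Hc$ generated by $B^i_{\cdot\wedge t}$ and all the other noises. The event $\{i\in\Vc_T\}$ is in $\Hc$ and has probability $e^{-\gamma(T-t)}>0$. So $J_{G_i}((t,x_i,y),\phi_\omega)=0$ for some $\omega$, and $y\ge v_{G_i}(t,x_i)$.

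\smallskip
\noindent\textit{Step 2: copying a strategy.} Let $y>\max_iv_{G_i}(t,x_i)$. For $i\in V$, choose $\beta^i$ successful for $G_i$ from $(t,x_i,y)$, and set
\begin{equation}\label{copy}
\alpha^j=\beta^i[t,\bar B^j]\qquad\text{for all }j\succeq i .
\end{equation}
By \eqref{cons}, $\alpha_s^{\pi^j(s)}=\alpha^j_s$. Thus $Z^j$ is the one-particle process with control $\beta^i$ and noise $\bar B^j$. Hence $Y^j_T\ge G_i(X^j_T)\ge g_j(X^j_T)$ a.s.\ for all $j\in i\Jc$. Almost surely every particle of $\Vc_T$ is of this kind, so $y\ge v(t,\mu)$.
\end{proof}

\subsection{Dynamic programming principle}

The DPP for the population is not needed in Section \ref{sec4}, but it follows from the same construction.

\begin{Theorem}\label{thm:dpp}
For every $\F$-stopping time $\theta$ with values in $[t,T]$,
\[
v(t,\mu)=\inf\big\{y:\ \exists\,\alpha\in\Ac,\ \exists\,y_i\le y\ (i\in V),\ \ Y^j_\theta\ge\bar v_j(\theta,X^j_\theta)\ \ \forall j\in\Vc_\theta\ \text{ a.s.}\big\}.
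\]
\end{Theorem}

\begin{proof}
We may assume $t<T$. If $y>v(t,\mu)$, use the control \eqref{copy}. For $j\in i\Jc$, Proposition \ref{prop:dpp}(i) gives $Y^j_\theta\ge v_{G_i}(\theta,X^j_\theta)$, and $v_{G_i}\ge v_{G_j}\ge\bar v_j$.

Conversely, suppose that $\alpha$ and $y_i\le y$ meet the constraint at $\theta$, and start all particles from $y+\eps$ instead. By monotonicity and Theorem \ref{thm:red}, $(\theta,Z^k_\theta)\in\Rc_{G_k}$ a.s.\ on $\{\theta<T,\,k\in\Vc_\theta\}$. Let $\phi^k$ be the selector for $G_k$ and the law of $(\theta,Z^k_\theta)$. After $\theta$, replace $\alpha^j$ by $\phi^k_{(\theta,Z^k_\theta)}[\theta,\bar B^j]$ on $\{\pi^j(\theta)=k\}$. By \eqref{cons}, this is also the control along the line of $j$ after $\theta$.

If $j\in\Vc_T$, then $k=\pi^j(\theta)$ is in $\Vc_\theta$ and $Z^j_\theta=Z^k_\theta$. Proposition \ref{prop:dpp}(ii) yields $Y^j_T\ge G_k(X^j_T)\ge g_j(X^j_T)$ on $\{\theta<T\}$. On $\{\theta=T\}$ the terminal constraint already holds. Thus $v(t,\mu)\le y+\eps$.
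\end{proof}

\section{PDE characterisation}\label{sec4}

\subsection{Dynamic programming equation}

For $\Theta=(x,y,p,M)$ and $\eps\ge0$, set
\begin{gather*}
N^a(x,p)=\sigma_Y(x,a)^\top-\sigma(x,a)^\top p,\qquad \Nc_\eps(x,p)=\{a\in A:|N^a(x,p)|\le\eps\},\\
F^a(\Theta)=\lambda_Y(x,y,a)-\lambda(x,a)^\top p-\tfrac12\mathrm{Tr}\big(\sigma\sigma^\top(x,a)M\big),\qquad
F_\eps(\Theta)=\sup_{a\in\Nc_\eps(x,p)}F^a(\Theta),\\
F=F_0,\qquad F^*(\Theta)=\limsup_{\eps\to0,\ \Theta'\to\Theta}F_\eps(\Theta'),\qquad F_*(\Theta)=\liminf_{\Theta'\to\Theta}F(\Theta').
\end{gather*}
With $\mathbf N(x,p)=\{N^a(x,p):a\in A\}$, let $\delta=\mathrm{dist}(0,\mathbf N^c)-\mathrm{dist}(0,\mathbf N)$, and let $\delta^*,\delta_*$ be its semicontinuous envelopes. We abbreviate $F\psi=F(x,\psi,D\psi,D^2\psi)$ and $\delta\psi=\delta(x,D\psi)$. For a family $u=(u_i)$ we write $\Mc_iu=\sup_{0\le k<\bar K}u_{ik}$. The equation and its terminal condition are
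\begin{align}
\min\big\{-\partial_tu_i+Fu_i\,;\ u_i-\Mc_iu\big\}&=0\quad\text{on }[0,T)\times\R^d,\label{PDE1}\\
\min\big\{u_i-g_i\,;\ \delta u_i\,;\ u_i-\Mc_iu\big\}&=0\quad\text{on }\{T\}\times\R^d.\label{PDE2}
\end{align}
We call $u$ locally bounded if each $u_i$ is. Its envelopes $u^*_i$ and $u_{i,*}$ on $[0,T]\times\R^d$ are the upper and lower limits of $u_i(t',x')$ taken with $t'<T$.

\begin{Definition}\label{def}
A \emph{test family} is a family $\varphi=(\varphi_i)$ of $C^{1,2}$ functions such that $\sup_i|\varphi_i|$ is bounded by a continuous function. Let $u$ be locally bounded.
\begin{enumerate}[(i)]
\item $u$ is a \emph{supersolution} to \eqref{PDE1} if $\min\{-\partial_t\varphi_i+F^*\varphi_i\,;\varphi_i-\Mc_i\varphi\}\ge0$ at $(t,x)$ whenever a test family satisfies $\varphi\le u_*$ everywhere, with equality at $(i,t,x)$ and $t<T$.
\item $u$ is a \emph{subsolution} to \eqref{PDE1} if $\min\{-\partial_t\varphi_i+F_*\varphi_i\,;\varphi_i-\Mc_i\varphi\}\le0$ at $(t,x)$ whenever a test family satisfies $\varphi\ge u^*$ everywhere, with equality at $(i,t,x)$ and $t<T$.
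\item For \eqref{PDE2}, test families depend on $x$ only. Supersolutions are defined with $u_*(T,\cdot)$ and $\delta^*$, and subsolutions with $u^*(T,\cdot)$ and $\delta_*$.
\end{enumerate}
A \emph{viscosity solution} is both a supersolution and a subsolution.
\end{Definition}

\begin{Remark}\label{rem:def}
We depart from the printed definitions of \cite{KO} in two places, each time following what its proofs use. First, $\bar K$ is printed as $\sup\{k+1:p_k>0\}$, which brings in a child that is never born. With that value \eqref{PDE1} fails: take $p_1=1$, zero coefficients, $g_1=1$ and all other payoffs zero. Second, the upper and lower envelopes are interchanged in the printed version of (iii). That version also contains a factor $\1_{\{F^*\varphi_i<\infty\}}$, which equals $1$ under Assumption \ref{A}.
\end{Remark}

We shall refer to the following decay condition of \cite{KO}:
\begin{equation}\label{decay}
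\sup_{[0,T]\times\R^d}|u_i|\longrightarrow0\qquad\text{as }|i|\to\infty .
\end{equation}
The function $\Mc_iu^*$ is upper semicontinuous (usc) if $\bar K<\infty$. It is also usc if $\bar K=\infty$ and \eqref{decay} holds, being then the uniform limit of $\max\{0,u^*_{i0},\ldots,u^*_{in}\}$.

\begin{Theorem}\label{thm:int}
If $\bar v$ is locally bounded, it is a viscosity solution to \eqref{PDE1}.
\end{Theorem}

\begin{Theorem}\label{thm:term}
Suppose that $\bar v$ is locally bounded.
\begin{enumerate}[(i)]
\item $\bar v$ is a supersolution to \eqref{PDE2}.
\item $\bar v$ is a subsolution to \eqref{PDE2} if $\bar K<\infty$ or if $\bar v$ satisfies \eqref{decay}. In all cases, the subsolution inequality holds with $\Mc_i\varphi$ replaced by its usc envelope.
\end{enumerate}
\end{Theorem}

\begin{Remark}\label{rem:cex}
The proviso in (ii), absent from \cite{KO}, cannot be dropped. Take $\bar K=\infty$, $d=m=1$, $A=[-1,1]$, $\lambda=\sigma=\lambda_Y=0$ and $\sigma_Y(x,a)=a$. Then $\delta=1$ and $\Nc_0=\{0\}$, so a Lipschitz selection exists. Let $g_k(x)=1-e^{-kx^2}$ for the one-letter labels $k\in\N$, and $g_j=0$ for all other labels. Since $X$ is constant and $Y$ is a martingale, $\bar v_j=G_j$ before $T$. Hence $\bar v^*_\varnothing=1$, and $\bar v^*_j=g_j$ for $j\ne\varnothing$. The test family $\varphi=\bar v^*(T,\cdot)$ makes all three terms of \eqref{PDE2} equal to $1$ at $i=\varnothing$, $x=0$.
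\end{Remark}

\subsection{Viscosity properties on \texorpdfstring{$[0,T)\times\R^d\times\Ic$}{the interior}}\label{sec:int}

By \eqref{Grec} and Theorem \ref{thm:red}, $\bar v_i\ge\Mc_i\bar v$ before $T$, and so $\bar v_{i,*}\ge\Mc_i\bar v_*$ on $[0,T]\times\R^d$. If a test family touches $\bar v_*$ from below at the label $i$, then at the contact point
\begin{equation}\label{obst}
\varphi_i=\bar v_{i,*}\ge\Mc_i\bar v_*\ge\Mc_i\varphi .
\end{equation}
Fix $i$, and write $G=G_i$ and $U=v_G$. The functions $U$ and $\bar v_i$ have the same envelopes. To prove Theorem \ref{thm:int}, it is enough to show that $U$ is a viscosity solution to the scalar equation $-\partial_tU+FU=0$.

For $\psi\in C^{1,2}$ and $e=(t,x,y)\in S$, put
\[
\Delta(e)=y-\psi(t,x),\qquad b^a(e)=-\partial_t\psi+F^a(x,y,D\psi,D^2\psi),\qquad n^a(e)=N^a(x,D\psi).
\]
Along a one-particle trajectory $\Xi_s=(s,Z_s)$, It\^o's formula reads
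\[
\d\Delta(\Xi_s)=b^{\alpha_s}(\Xi_s)\,\d s+n^{\alpha_s}(\Xi_s)^\top\d B_s .
\]
On compact sets, $b^a$ and $n^a$ are bounded and uniformly continuous, uniformly in $a$. They are also continuous in $a$. A \emph{cylinder} is a set $K=[t_1,t_2]\times O\subset S$, where $O$ is a closed ball of $\R^{d+1}$. Its parabolic boundary is $\partial_pK=([t_1,t_2]\times\partial O)\cup(\{t_2\}\times O)$.

\subsubsection{Viscosity supersolution property}\label{sec:super}

Let $U_*-\psi$ have a local minimum $0$ at $(t_0,x_0)$ with $t_0<T$, and set $e_0=(t_0,x_0,\psi(t_0,x_0))$. Suppose that $-\partial_t\psi+F^*\psi<0$ at $(t_0,x_0)$. Then there are $\eps>0$ and a cylinder $K$, which is a neighbourhood of $e_0$ in $S$ and has $t_2<T$, on which $U\ge\psi$ and
\[
|n^a|\le\eps\ \Longrightarrow\ b^a\le-\eps .
\]
Since $b^a$ is bounded, $b^a-\frac\kappa2|n^a|^2\le-\eps$ on $K\times A$ for some large $\kappa$.

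By the definition of $U_*$, there are points $e_n=(t_n,z_n)\in\Rc_G$ converging to $e_0$. Run a successful control from $e_n$ until the hitting time $\theta_n$ of $\partial_pK$. Proposition \ref{prop:dpp}(i) gives $\Delta(\Xi_{\theta_n})\ge0$. By It\^o's formula,
\[
1\ \ge\ \E\big[e^{-\kappa\Delta(\Xi_{\theta_n})}\big]\ \ge\ e^{-\kappa\Delta(e_n)}+c\,\E[\theta_n-t_n],
\qquad c=\kappa\eps\min_Ke^{-\kappa\Delta}>0 .
\]
As $\Delta(e_n)\to0$, we get $\E[\theta_n-t_n]\to0$. The coefficients are bounded on $K\times A$, so $\E|\Xi_{\theta_n}-e_n|\to0$. This is impossible, since $e_0$ is at positive distance from $\partial_pK$.

\subsubsection{Viscosity subsolution property}

We use sample-and-hold controls, in the spirit of \cite{CLSS}. The sampling gets finer as $\Delta$ approaches $0$, and the classical argument with $\log\Delta$ shows that $0$ is never reached.

\begin{Lemma}\label{lem:steer}
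Let $K$ be a cylinder and $\eta>0$. Suppose that for each $e\in K$ some $a\in A$ satisfies $n^a(e)=0$ and $b^a(e)\ge\eta$. If $\partial_pK\cap\{\Delta>0\}\subset\Rc_G$, then $K\cap\{\Delta>0\}\subset\Rc_G$.
\end{Lemma}

\begin{proof}
Fix a dense sequence in $A$. For $e\in K\cap\{\Delta>0\}$, let $a(e)$ be its first term with $|n^a(e)|<\Delta(e)/4$ and $b^a(e)>\eta/2$. This defines a Borel map. By uniform continuity, there is a nondecreasing $r:(0,\infty)\to(0,\infty)$ such that, for $e'\in K$ with $|e'-e|\le r(\Delta(e))$,
\begin{equation}\label{hold}
|n^{a(e)}(e')|\le\tfrac12\Delta(e)\le\Delta(e'),\qquad b^{a(e)}(e')\ge0 .
\end{equation}
Start from $e=(t,z)\in K\cap\{\Delta>0\}$ and set $\tau_0=t$. From $\tau_k$ on, hold the control at $a(\Xi_{\tau_k})$. Let $\tau_{k+1}\ge\tau_k$ be the first time at which $\Xi$ is in $\partial_pK$ or at distance $r(\Delta(\Xi_{\tau_k}))$ from $\Xi_{\tau_k}$. After $\theta=\lim_k\tau_k$, use any constant control.

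By \eqref{hold}, we have $\Delta>0$, $|n|\le\Delta$ and $b\ge0$ along the trajectory on $[t,\theta)$. Hence
\[
\log\Delta(\Xi_s)\ge\log\Delta(e)-\tfrac T2+M_s,\qquad t\le s<\theta,
\]
where $M$ is a continuous martingale with $\langle M\rangle\le T$. So $\Delta(\Xi)$ is a.s.\ bounded away from $0$ on $[t,\theta)$, and so are the radii $r(\Delta(\Xi_{\tau_k}))$. A continuous path on $[t,T]$ makes only finitely many successive moves of such a size. Thus $\theta=\tau_k$ for large $k$, and $\Xi_\theta\in\partial_pK\cap\{\Delta>0\}$. Proposition \ref{prop:dpp}(iii) gives $e\in\Rc_G$.
\end{proof}

Let $U^*-\psi$ have a maximum $0$ at $(t_0,x_0)$ with $t_0<T$. Adding $|t-t_0|^2+|x-x_0|^4$ to $\psi$, we make it strict. Suppose that $-\partial_t\psi+F_*\psi>0$ at $(t_0,x_0)$. Then the first hypothesis of Lemma \ref{lem:steer} holds on a cylinder $K$ with $t_2<T$ that is a neighbourhood of $e_0=(t_0,x_0,\psi(t_0,x_0))$ in $S$.

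By strictness, $e_0$ is the only point of $\{\Delta\ge0\}$ outside the open set $\{y>U^*(t,x)\}$. By compactness, this open set contains $\partial_pK\cap\{\Delta\ge-\rho\}$ for some $\rho>0$. Lemma \ref{lem:steer}, applied to $\psi-\rho$, shows that $\Rc_G$ contains a neighbourhood of $e_0$. This contradicts $U^*(t_0,x_0)=\psi(t_0,x_0)$, and Theorem \ref{thm:int} is proved.

\subsection{Viscosity properties on \texorpdfstring{$\{T\}\times\R^d\times\Ic$}{the terminal boundary}}

We keep the notation $G=G_i$ and $U=v_G$, and prove Theorem \ref{thm:term}.

\subsubsection{Viscosity supersolution}

\paragraph{Step 1.}
Choose $(t_n,z_n)\in\Rc_G$ converging to $(T,x,U_*(T,x))$. By \eqref{incr}, $\ell_G(z_n)\le c\sqrt{T-t_n}$. In the limit we get
\begin{equation}\label{lift}
\bar v_{i,*}(T,\cdot)\ge G_i\ge g_i .
\end{equation}
With \eqref{obst}, this settles the first and third terms of \eqref{PDE2}.

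\paragraph{Step 2.}
For the second term we use a standard perturbation, as in \cite{ST2}. The function $\mathfrak n(x,p)=\inf_a|N^a(x,p)|$ is continuous and satisfies $\delta\ge-\mathfrak n$. It vanishes wherever $F^*>-\infty$.

Let $U_*(T,\cdot)-\psi$ have a minimum $0$ at $x_0$. Choose $(s_n,\xi_n)\to(T,x_0)$ with $s_n<T$ and $U_*(s_n,\xi_n)\to\psi(x_0)$. Let $(t_n,x_n)$ minimise
\[
U_*(t,x)-\psi(x)+|x-x_0|^2+\Big(\frac{t-s_n}{T-s_n}\Big)^2
\quad\text{over }\{|t-s_n|\le T-s_n,\ |x-x_0|\le1\}.
\]
The value at $(s_n,\xi_n)$ tends to $0$. By lower semicontinuity and compactness, $U_*-\psi\ge-o(1)$ on this set. So both penalties tend to $0$ at $(t_n,x_n)$. Hence $x_n\to x_0$, and the minimum is interior for large $n$. Section \ref{sec:super} then gives $\mathfrak n(x_n,D\psi(x_n)-2(x_n-x_0))=0$. In the limit $\mathfrak n(x_0,D\psi(x_0))=0$, so $\delta^*\psi(x_0)\ge0$.

\subsubsection{Viscosity subsolution}\label{sec:subT}

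Let a test family $\varphi$ touch $\bar v^*(T,\cdot)$ from above at $(i,x_0)$. We may assume $\delta_*\varphi_i(x_0)>0$, and we use only the following consequence:
\begin{equation}\label{nonempty}
\Nc_0\neq\emptyset\quad\text{in a neighbourhood of }(x_0,D\varphi_i(x_0)).
\end{equation}

\paragraph{Step 1.}
We claim that $\varphi_i(x_0)\le G^*(x_0)$, where $G^*$ is the usc envelope of $G$. Suppose not, and set
\[
\psi(t,x)=\varphi_i(x)+|x-x_0|^4+c\,(T-t).
\]
Choose a closed ball $O$ centred at $(x_0,\varphi_i(x_0))$ on which $y>G(x)$ and $\Nc_0(x,D\psi)\ne\emptyset$. Then choose $c$ so large that $b^a\ge1$ on $[0,T]\times O$ for all $a$.

The open set $\{y>U^*(t,x)\}$ contains $(\{T\}\times\partial O)\cap\{\Delta\ge0\}$. By compactness, it contains $([T-\rho,T]\times\partial O)\cap\{\Delta\ge-\rho\}$ for small $\rho>0$. Also $\{T\}\times O\subset\Rc_G$. We may thus apply Lemma \ref{lem:steer} to $\psi-\rho$ on $[T-\rho,T]\times O$. It shows that $\Rc_G$ contains a neighbourhood of $(T,x_0,\varphi_i(x_0))$ in $S$, which contradicts $U^*(T,x_0)=\varphi_i(x_0)$.

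\paragraph{Step 2.}
Put $H=\Mc_i\bar v^*(T,\cdot)$, so that $H\le\Mc_i\varphi$. By \eqref{Grec} and \eqref{lift}, $G\le\max\{g_i,H\}$. Step 1 gives
\[
\varphi_i(x_0)\le\max\{g_i(x_0),H^*(x_0)\}.
\]
We always have $H^*\le(\Mc_i\varphi)^*$. If $\bar K<\infty$ or \eqref{decay} holds, then $H^*=H\le\Mc_i\varphi$. This proves Theorem \ref{thm:term}.

\subsection{Uniqueness}

We now add the hypotheses of \cite[Section 4.5]{KO}, omitting a H\"older condition on $\varpi$ that we do not need. As there, $d_H$ is the Hausdorff distance, equal to $+\infty$ when one of the sets is empty.

\begin{Assumption}\label{C}
The coefficients $\lambda$ and $\sigma$ do not depend on $a$, and $\Nc_0(0,0)\ne\emptyset$. There is $C>0$ such that, for all $\eps,\eps'\ge0$ and $x,x',p,p'\in\R^d$,
\[
d_H\big(\Nc_\eps(x,p),\Nc_{\eps'}(x',p')\big)\le C\big(|p-p'|+\eps+\eps'\big)(1+|x|)+C|x-x'| .
\]
\end{Assumption}

\begin{Lemma}\label{lem:deg}
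Under Assumption \ref{C}, $\Nc_0$ is never empty and $\sigma=0$. Moreover
\[
F^*(\Theta)=F_*(\Theta)=h(x,y)-\lambda(x)^\top p,
\]
where $h$ is continuous, and $L$-Lipschitz in $y$.
\end{Lemma}

\begin{proof}
The set $\Nc_0(x,p)$ is at finite distance from $\Nc_0(0,0)$, so it is nonempty. Hence $|\sigma(x)^\top p|\le\sup_a|\sigma_Y(x,a)|<\infty$ for every $p$, which forces $\sigma(x)=0$. Thus $F_\eps(\Theta)=h_\eps(x,y)-\lambda(x)^\top p$, with $h_\eps(x,y)=\sup\{\lambda_Y(x,y,a):a\in\Nc_\eps(x,0)\}$. The Hausdorff bound and Assumption \ref{A} give $h_\eps(x',y')\to h_0(x,y)$ as $(\eps,x',y')\to(0,x,y)$. Take $h=h_0$.
\end{proof}

As in the comparison proof of \cite{KO}, the terminal condition is now taken without the term $\delta$:
\begin{equation}\label{PDE3}
\min\big\{u_i-g_i\,;\ u_i-\Mc_iu\big\}=0\quad\text{on }\{T\}\times\R^d .
\end{equation}
It is understood in the sense of Definition \ref{def}(iii), which sees the values at $T$ only through the envelopes.

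\begin{Theorem}\label{thm:comp}
Let Assumption \ref{C} hold. Let $u$ be a subsolution and $w$ a supersolution to \eqref{PDE1} and \eqref{PDE3}, both satisfying \eqref{decay}. Then $u^*\le w_*$ on $[0,T]\times\R^d\times\Ic$.
\end{Theorem}

\begin{proof}
We write $u,w$ for $u^*,w_*$, and proceed in three steps.

\smallskip
\noindent\textit{Step 1: local test functions.} By local boundedness and \eqref{decay}, there is a smooth $\Phi\ge1+\sup_j|u_j|$. Let $u_i-\psi$ have a local maximum $0$ at a point $q$, and let $\eps\in(0,1)$. Put $\psi_i=\psi$, and $\psi_j=u_j(q)+\eps$ for $j\ne i$. Let $\chi_j$ be a smooth cut-off, equal to $1$ near $q$ and supported where $u_j\le\psi_j$. Then $\varphi_j=\chi_j\psi_j+(1-\chi_j)\Phi$ is a test family touching $u$ from above at $(i,q)$. Letting $\eps\to0$, we see that the subsolution inequality holds for the local test function $\psi$, with $\Mc_iu$ in place of $\Mc_i\varphi$. The same argument applies to $w$, and to \eqref{PDE3} in the variable $x$.

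Every point $q$ is a limit of points $q_n$ at which such a test function exists and $u_i(q_n)\to u_i(q)$: maximise $u_i-n|\cdot-q|^2$ near $q$. The same holds for $w_i$. Since $\Mc_iu$ is usc and $\Mc_iw$ is lsc, we obtain the pointwise inequalities
\begin{equation}\label{point}
w_i\ge\Mc_iw,\qquad w_i(T,\cdot)\ge g_i,\qquad u_i(T,\cdot)\le\max\{g_i,\Mc_iu(T,\cdot)\}.
\end{equation}

\noindent\textit{Step 2: choice of a label.} Suppose that $u>w$ at some label and some point. Let $(\xi_t)_{t\in[0,T]}$ be the solution to $\dot\xi=\lambda(\xi)$ through this point. Fix $\kappa>L$ and set
\[
m_j=\max_{t\in[0,T]}e^{\kappa t}(u_j-w_j)(t,\xi_t),\qquad \bar m=\sup_jm_j>0 .
\]
By \eqref{decay}, only finitely many labels have $m_j>\bar m/2$. A longest label $i$ with $m_i=\bar m$ therefore satisfies $\sup_km_{ik}<\bar m$. At any point $q=(\bar t,\xi_{\bar t})$ where $m_i$ is attained, \eqref{point} gives
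\begin{equation}\label{free}
\Mc_iu(q)\le w_i(q)+e^{-\kappa\bar t}\sup_km_{ik}<u_i(q).
\end{equation}
It follows that $\bar t<T$, since otherwise \eqref{point} would give $u_i(q)\le g_i(\xi_T)\le w_i(q)$.

\smallskip
\noindent\textit{Step 3: doubling of variables} (see \cite{CIL} for the method). The function $P(t,x)=e^{-2Lt}|x-\xi_t|^2$ satisfies $\partial_tP+\lambda^\top DP\le0$, because $\lambda$ is $L$-Lipschitz. Let $(t_n,x_n,s_n,x'_n)$ maximise
\[
e^{\kappa t}u_i(t,x)-e^{\kappa s}w_i(s,x')-n\big(|t-s|^2+P(t,x)+P(s,x')\big)
\]
over $t,s\in[0,T]$, $|x-\xi_t|\le1$ and $|x'-\xi_s|\le1$. The maximum is at least $\bar m$. So, along a subsequence, $(t_n,x_n)$ and $(s_n,x'_n)$ converge to a common point $q=(\bar t,\xi_{\bar t})$. By semicontinuity, $m_i$ is attained at $q$, and
\[
u^n:=u_i(t_n,x_n)\to u_i(q),\qquad w^n:=w_i(s_n,x'_n)\to w_i(q).
\]
For large $n$, we have $t_n,s_n<T$ and the constraints on $x,x'$ are not binding. Also $u^n>\Mc_iu(t_n,x_n)$, by \eqref{free} and upper semicontinuity. The two viscosity inequalities, Lemma \ref{lem:deg} and the inequality for $P$ now give
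\[
e^{\kappa t_n}\big(\kappa u^n+h(x_n,u^n)\big)\ \le\ 2n(t_n-s_n)\ \le\ e^{\kappa s_n}\big(\kappa w^n+h(x'_n,w^n)\big).
\]
Let $n\to\infty$. Since $y\mapsto\kappa y+h(\xi_{\bar t},y)$ is strictly increasing, we get $u_i(q)\le w_i(q)$. This contradicts $\bar m>0$.
\end{proof}

We arrive at the characterisation of the value function.

\begin{Corollary}\label{cor:main}
Let Assumptions \ref{A}, \ref{B} and \ref{C} hold. Suppose that $\bar v$ is locally bounded, for instance of polynomial growth, and satisfies \eqref{decay}. Then $\bar v$ is a viscosity solution to \eqref{PDE1} and \eqref{PDE3}, and it is continuous on $[0,T)\times\R^d\times\Ic$. Every viscosity solution satisfying \eqref{decay} coincides with $\bar v$ on this set.
\end{Corollary}

\begin{proof}
By Theorems \ref{thm:int} and \ref{thm:term}(i), $\bar v$ is a solution to \eqref{PDE1} and a supersolution to \eqref{PDE3}. By Lemma \ref{lem:deg}, \eqref{nonempty} always holds, so Section \ref{sec:subT} shows that $\bar v$ is a subsolution to \eqref{PDE3}. If $u$ is any solution satisfying \eqref{decay}, Theorem \ref{thm:comp} gives $u^*\le\bar v_*\le\bar v^*\le u_*$. This proves uniqueness, and the choice $u=\bar v$ gives continuity.
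\end{proof}

\end{document}
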